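\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\bM}{\mathbf M}
\newcommand{\oM}{\overline{\mathbf M}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Lin}{Lin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
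\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Stable maps to a smooth tropical variety]{Tropical moduli spaces of stable maps to a smooth tropical variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct balanced moduli spaces of the expected dimension for tropical curves in any smooth tropical variety, with no assumption on its dimension or realizability. We show that they are the only such spaces that are compatible with gluing and suitably normalized. For rational covers of a curve their weights are given by local Hurwitz numbers. For rational curves in a realizable target they are the tropicalizations of the virtual fundamental classes.
\end{abstract}

\maketitle

\section{Introduction}

Curves in an algebraic variety are counted by intersection theory on a space of stable maps, using its virtual fundamental class \cite{BF97}. For rational tropical curves of degree $\Sigma$ in $\RR^r$, the corresponding space $\calM_0(\RR^r,\Sigma)$ is a balanced fan \cite{GKM09} and needs no correction. If the target is a smooth tropical variety $X\subset\RR^r$, the set of all maps with image in $X$ is usually too large. The problem is to find inside this set a balanced complex of the expected dimension that plays the role of the virtual class.

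Gathmann, Markwig and Ochse solved this problem when $X$ is a rational curve, with weights built from lattice indices and local Hurwitz numbers \cite[theorem 1.1]{GMO17}. They rely on the gluing framework of Gathmann and Ochse \cite{GO17} for curves and hypersurfaces. That framework takes weights of rigid vertices as input and requires a compatibility condition, which is verified there for lines in surfaces. Robayo Bargans constructed balanced spaces of covers of curves in higher genus \cite{Rob25}. In higher dimension, Ranganathan and Usatine obtained virtual weights from logarithmic Gromov--Witten theory when $X$ is the Bergman fan of a complex hyperplane arrangement \cite{RU22}.

This paper treats all smooth targets, that is, all spaces that are locally isomorphic to Bergman fans of matroids. Two difficulties arise. First, the matroids need not be realizable, so there may be no algebraic count to replace the Hurwitz numbers. Second, the matroid coordinates at a point are not unique, since Bergman fans have isomorphisms that do not come from isomorphisms of matroids \cite{SW23}. Weights defined in one chart could therefore disagree with those defined in another.

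The weights also need not be integers. Let $X\subset\RR^4$ be the standard tropical hyperplane, with rays $e_0,\dots,e_4$. Put $v=e_3+e_4$ and $\Sigma=(0,2v,-2v)$. The curves of degree $\Sigma$ in $X$ are double lines with a marked point. They form a $2$-dimensional fan, whereas the expected dimension is $1$. The moduli space turns out to consist of the curves with image $\RR v$, with weight $\frac12$ (see example \ref{ex-half}). The general result is the following.

\begin{theorem}\label{thm1}
Let $X\subset\RR^r$ be a smooth tropical variety of dimension $m$, and let $\Sigma$ be a degree with $N\ge3$ ends, some of which may be contracted. There is a balanced polyhedral subcomplex $\calM_0(X,\Sigma)$ of $\calM_0(\RR^r,\Sigma)$ with rational weights that consists of maps to $X$ and, around each of its points $h$, has pure dimension
\[ m+N-3-K_X\cdot h. \]
It is glued from local moduli spaces that depend only on the stars of $X$ and the local degrees. Moreover:
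\begin{enumerate}
\item[(a)] If $X$ is a rational curve and $\Sigma\ne0$, it is the space of \cite[theorem 1.1]{GMO17}.
\item[(b)] If $X$ is the tropicalization of a variety $W$ over $\CC((t))$, it is the tropicalization of the virtual class of the space of rational maps of degree $\Sigma$ to $W$. If $W$ is a curve, it is the tropicalization of this space itself.
\end{enumerate}
\end{theorem}

Here $K_X$ is the canonical divisor (see definition \ref{def-can}), and the terms in (b) are explained in construction \ref{con-vir}. The last statement confirms the expectation formulated after theorem 1.1 in \cite{GMO17}.

We deduce theorem \ref{thm1} from a statement that needs no embedding, allows source graphs of any genus, and shows that there is no choice in the weights. A \emph{moduli system} assigns to every smooth tropical variety a balanced complex of the expected dimension in its space of curves with bounded ends. It has to be local, compatible with gluing and with factors $\RR$, and normalized for maps to a point and for the identity map of a tropical line (see definition \ref{def-system}).

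\begin{theorem}\label{thm2}
There is exactly one moduli system.
\end{theorem}

The genus of a curve always means the first Betti number of its graph. We do not treat vertices of positive genus, so in positive genus our spaces are only partially open: they omit the limits in which a cycle shrinks to a point.

The proof has two main steps. The first constructs moduli cycles for the Bergman fan of a given matroid. It applies Kontsevich's description of curves in a zero locus by a top Chern class \cite{Kon95} to the tautological quotient class of Berget, Eur, Spink and Tseng \cite{BEST23}, which exists for all matroids. The second step shows that the weights of curves through the origin of a Bergman fan are forced by those of curves that avoid it (proposition \ref{prop-rigid}). This gives both the independence of charts and the uniqueness. The idea of trading high tangencies for many simple ones, and solving the resulting triangular system, comes from relative Gromov--Witten theory \cite{Gat02,MP06}. The use of bounded ends and diagonals for gluing is taken from \cite{GO17}.

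Section \ref{sec-prelim} collects the preliminaries, and section \ref{sec-systems} defines moduli systems. The two steps are carried out in sections \ref{sec-fans} and \ref{sec-rigid}. Section \ref{sec-global} contains the proofs of the theorems.

\section{Preliminaries}\label{sec-prelim}

\subsection{Smooth tropical varieties and intersection theory}

Tropical cycles may be partially open as in \cite[section 2]{GO17}. Their weights, the slopes of rational functions and the coefficients of Chow groups are rational numbers. Convex functions have effective divisors. We write $A_x$ for the star of a cycle $A$ at a point $x$ and identify it with the germ of $A$. The maximal lineality space of a fan $A$ is $\Lin A$. If $p$ is the quotient map by a lineality space, $p^*A$ is the preimage of $A$ with the same weights.

\begin{notation}[Bergman fans]
Let $M$ be a matroid on $E$, and write $e_F=\sum_{i\in F}e_i\in\RR^E$ for $F\subset E$. Let $\Lambda_M$ be the span of the vectors $e_F$ for the connected components $F$ of $M$, and put $\RR_M=\RR^E/\Lambda_M$. The Bergman fan $X_M\subset\RR_M$ is the image of
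\[ \{x\in\RR^E:\ \{i:x_i\ge t\}\text{ is a flat for all }t\in\RR\}, \]
with all weights $1$. It is empty if $M$ has a loop, and otherwise $\Lin X_M=0$. Let $M^x$ be the matroid whose bases are the bases of $M$ of maximal $x$-weight. Then $\Lambda_M\subset\Lambda_{M^x}$, and the star of $X_M$ at $x$ is the preimage of $X_{M^x}$ under $\RR_M\to\RR_{M^x}$ \cite[section 2]{FR13}.

A fan is \emph{matroidal} if it is isomorphic to some non-empty $X_M\times\RR^l$. A \emph{smooth tropical variety} is a pure-dimensional Hausdorff space with an atlas of open subsets of matroidal fans and integer affine transition maps. When we write $X\subset\RR^r$, we mean a closed complex with finitely many cells and weights $1$.

Deleting parallel elements does not change the isomorphism class of $X_M$, and a product of Bergman fans of connected matroids is the Bergman fan of a parallel connection \cite[section 7]{SW23}. So every $X_M$ of positive dimension is isomorphic to the fan of a simple connected matroid. In dimension $1$ we obtain the tropical lines $L^q_1$ with $q+1\ge3$ rays.
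\end{notation}

For a fan $A$, let $C^*(A)$ be the ring of piecewise polynomial functions on $A$ modulo the ideal generated by the linear functions. Its elements are called \emph{cocycles}. It is generated by piecewise linear functions and acts on the fan cycles in $A$ \cite{Fra13}. Taking directional derivatives of piecewise linear functions at $x$ defines a ring homomorphism $C^*(A)\to C^*(A_x)$, $\varphi\mapsto\varphi_x$, with $(\varphi\cdot B)_x=\varphi_x\cdot B_x$. We use the following two results.
\begin{enumerate}
\item[(T1)] For a matroidal fan $X$, the map $\varphi\mapsto\varphi\cdot X$ is an isomorphism from $C^*(X)$ to the group of fan cycles in $X$ \cite{GS21}.
\item[(T2)] For a closed $k$-dimensional cycle $A$ with finitely many cells, the degree of $\varphi_1\cdots\varphi_k\cdot A$ does not change if bounded rational functions are added to the $\varphi_j$ \cite[lemma 8.3]{AR10}.
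\end{enumerate}
By (T1), a cycle $\gamma$ in a smooth variety $X$ can be pulled back along any morphism $f:A\to X$. The result $f^*\gamma\cdot A$ is defined locally and is supported on $f^{-1}(\gamma)$. For two morphisms $f:A\to X$ and $g:B\to X$, the diagonal $\Delta_X$ gives the \emph{fiber product}
\[ A\times_XB=(f\times g)^*\Delta_X\cdot(A\times B). \]

\begin{lemma}[Fiber products]\label{lem-fiber}
Let $f:A\to X$ and $g:B\to X$ be linear maps from fan cycles to a matroidal fan.
\begin{enumerate}
\item[(a)] $A\times_XX$ is the graph of $f$, with the weights of $A$.
\item[(b)] The push-forward of $A\times_XB$ to $A$ is $f^*(g_*B)\cdot A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cycle in (a) is supported on the graph and has the same dimension. To find its weight at a general point, we pass to stars and assume that $A$ is a vector space of weight $1$. Cutting with the fiber over $0\in A$ shows that the weight is $\deg(\Delta_X\cdot(\{0\}\times X))=1$. For (b), the projection formula for $\mathrm{id}\times g$ allows us to replace $B$ by $g_*B$. Write $g_*B=\varphi\cdot X$ by (T1) and apply (a).
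\end{proof}

\subsection{Tropical moduli spaces of curves}

A \emph{degree} is a tuple $\Sigma=(v_1,\dots,v_N)$ of vectors in $\ZZ^r$ with sum zero, where $N\ge2$. The entries $v_a=0$ belong to contracted ends. For $N\ge3$, the rational tropical stable maps to $\RR^r$ with these directions of ends form the matroidal fan $\calM_0(\RR^r,\Sigma)\cong\calM_{0,N}\times\RR^r$; see \cite{GKM09} and \cite[section 7]{FR13}. For $N=2$ we put $\calM_0(\RR^r,\Sigma)=\RR^r/\RR v_1$.

If the ends have finite positive lengths and terminate in leaves, we obtain partially open fans $\calM'_{0,N}$ and $\calM'_0(\RR^r,\Sigma)$ \cite[section 2]{GO17}, where $\calM'_{0,2}=\RR_{>0}$. The distances between leaves and the evaluation maps $\ev_a$ at the leaves are linear. Each $\ev_a$ gives an isomorphism
\[ \calM'_0(\RR^r,\Sigma)\cong\calM'_{0,N}\times\RR^r. \]
Prolonging the ends defines a map to $\calM_0(\RR^r,\Sigma)$. Locally it is the quotient by the lineality space $U$ that changes the lengths of the ends. This space has dimension $N$ unless $\Sigma=(0,0)$. The evaluation maps descend to linear maps $\ev_a:\calM_0(\RR^r,\Sigma)\to\RR^r/\RR v_a$.

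Let $h:\Gamma\to\RR^r$ be a curve and $V\in\Gamma$ a point that is not a leaf; it may be $2$-valent. The \emph{local degree} $\Sigma_V$ consists of the outgoing directions at $V$. We denote by $\pr_V$ the linear map from the star of the moduli space at $h$ to $\calM_0(\RR^r,\Sigma_V)$ that takes the part of a deformation near $V$, translates it by $-h(V)$, and prolongs its ends.

\section{Moduli systems and gluing}\label{sec-systems}

Let $X$ be a smooth tropical variety of dimension $m$.

\begin{definition}[Bounded curves]
Let $\Gamma$ be a compact connected metric graph with $N$ labeled leaves that is neither a point nor a circle. Let $h:\Gamma\to X$ be integer affine on the edges and balanced at all points other than the leaves. A leaf or $2$-valent point $y$ is \emph{regular} if the direction of $h$ at $y$ lies in $\Lin X_{h(y)}$. This is an open condition, and it holds at all but finitely many points. We call $h$ a \emph{bounded curve} if all leaves are regular. The space of bounded curves is denoted by $\calP(X)$, and its genus-$0$ part by $\calP_0(X)$.
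\end{definition}

\begin{construction}[Cutting]
Cutting a bounded curve $h$ at $k$ regular $2$-valent points produces bounded curves $h_1,\dots,h_s$. Each cut point $y$ gives two new leaves $y'$ and $y''$. We can always arrange that the pieces are \emph{small stars}. By this we mean a point $V$ with segments attached to it, mapping to a neighborhood of $h(V)$ in which $X$ agrees with $X_{h(V)}$.

Near a tree that maps to a chart in $\RR^r$, the space $\calP(X)$ is a polyhedral subset of $\calM'_0(\RR^r,\Sigma)$. For arbitrary $h$, consider the deformations of $(h_1,\dots,h_s)$ with $\ev_{y'}=\ev_{y''}$ for all $y$. Sliding the cut points along their edges defines a $k$-dimensional lineality space, and the gluing map $\gl$ to the deformation space of $h$ is the quotient by it. This defines the affine structure and the lattice near $h$, and further cuts do not change them. A \emph{cycle on $\calP(X)$} is a compatible collection of germs of cycles in these deformation spaces that is invariant under automorphisms of curves.
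\end{construction}

\begin{definition}[Canonical degree]\label{def-can}
The canonical divisor $K_X$ is the codimension-$1$ skeleton of $X$, where a cell with $k$ adjacent maximal cells has weight $k-2$. By (T1) it has local equations, unique up to affine functions. For a bounded curve $h$, let $K_X\cdot h$ be the degree of the pull-back of $K_X$ to $\Gamma$ minus its leaves.
\end{definition}

For a piece in a chart, $K_X\cdot h$ is the sum of the slopes of a local equation at the leaves, taken towards the leaves. Near a regular leaf this slope is constant. Hence $K_X\cdot h$ is locally constant on $\calP(X)$.

\begin{definition}[Moduli systems]\label{def-system}
A \emph{moduli system} assigns to each smooth tropical variety $X$ a cycle $Z(X)$ on $\calP(X)$ such that the following hold.
\begin{enumerate}
\item[(M1)] \emph{Dimension.} At a curve $h$ of genus $g$ with $N$ leaves, $Z(X)_h$ is zero or has pure dimension $(m-3)(1-g)+2N-K_X\cdot h$.
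\item[(M2)] \emph{Locality.} The cycles are compatible with isomorphisms between open subsets of smooth varieties, and with relabeling the leaves.
\item[(M3)] \emph{Linear factors.} In genus $0$, the cycle $Z(X\times\RR)$ is the preimage of $Z(X)$ under the map $\calP_0(X\times\RR)\to\calP_0(X)$, which locally is a quotient by $\RR$.
\item[(M4)] \emph{Gluing.} Whenever $h$ is cut into $h_1,\dots,h_s$, we have
\[ \gl^*Z(X)_h=\prod_y(\ev_{y'}\times\ev_{y''})^*\Delta_X\cdot\prod_{j=1}^sZ(X)_{h_j}. \]
\item[(M5)] \emph{Normalization.} If $X$ is a point, the genus-$0$ part of $Z(X)$ consists of the spaces $\calM'_{0,N}$ with weight $1$. The inclusion of a neighborhood of the vertex of $L^q_1$ has weight $1$ in $Z(L^q_1)$.
\end{enumerate}
\end{definition}

The number in (M1) is the usual virtual dimension plus $N$ parameters for the lengths of the ends.

\begin{lemma}[Lengths of ends]\label{lem-ends}
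The germs of a moduli system are invariant under changing the lengths of the ends.
\end{lemma}

\begin{proof}
The constant trees form the spaces $X\times\calM'_{0,N}$. There $Z(X)$ is top-dimensional by (M1), and has weight $1$ by (M2), (M3) and (M5). Near the image of a regular point we can write $X=X'\times\RR^l$ such that the direction of the curve lies in $\RR^l$. By (M3), the cycle of short segments with this direction is thus $X\times\RR_{>0}$ with weight $1$. Now cut such a segment off an end, and apply (M4) and lemma \ref{lem-fiber}(a).
\end{proof}

\begin{construction}[Unbounded ends]\label{con-unbounded}
Let $X\subset\RR^r$, and let $Z$ be a cycle on $\calP_0(X)$ that is invariant under changing the lengths of the ends. If $h\in\calM_0(\RR^r,\Sigma)$ maps to $X$, each end eventually stays in the relative interior of one cell of $X$. Truncate the ends there. A small deformation of $h$ maps to $X$ if and only if its truncation does. So the germs of $Z$ modulo $U$ define a closed cycle in $\calM_0(\RR^r,\Sigma)$, which does not depend on the truncations. For the cycle $Z(X)$ of a moduli system we denote it by $\calM_0(X,\Sigma)$. We also define $K_X\cdot h$ by truncation.
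\end{construction}

\section{Moduli cycles for Bergman fans}\label{sec-fans}

In this section we construct a cycle $Z_M$ on $\calP_0(X_M)$ for every matroid $M$. The construction uses algebraic curves only in the ambient toric variety, so $M$ need not be realizable.

\subsection{Cocycles from stable maps to toric varieties}

Let $T$ be the complex torus with cocharacter lattice $\ZZ^r$, and let $\Sigma\ne(0,0)$. Let $\bM(\Sigma)$ be the space of maps $\PP^1\setminus\{p_1,\dots,p_N\}\to T$ of order $v_a$ at $p_a$, up to isomorphism. It is $M_{0,N}\times T$ for $N\ge3$, and a quotient torus of $T$ for $N=2$. So it is the complement of a hyperplane arrangement, with tropicalization $\calM_0(\RR^r,\Sigma)$.

A unimodular fan structure $\calF$ on $\calM_0(\RR^r,\Sigma)$ gives a smooth compactification $\oM$ with a normal crossing boundary and one stratum $\bM_\sigma$ for each $\sigma\in\calF$ \cite{Tev07,LQ11}. The product of a stratum with a torus is again an arrangement complement, so it has no Chow groups in positive codimension. Hence every class in $A^*(\oM)$ comes from a piecewise polynomial on $\calF$. The weights of the associated tropical cycle are the degrees of the class on the closed strata $\oM_\sigma$. By (T1) we can therefore regard classes on $\oM$ as cocycles. The same applies to $\oM_\sigma$, and restriction to $\oM_\sigma$ corresponds to taking the germ at a point in the relative interior $\sigma^\circ$.

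Let $Y$ be a smooth projective toric variety with torus $T$ and fan $\calD$. For a tropical curve $h$, add a $2$-valent vertex wherever an edge passes from one open cone of $\calD$ to another. Let $\tau_V\in\calD$ be the cone with $h(V)\in\tau_V^\circ$, let $Y_V$ be the corresponding orbit closure, and let $\bar\Sigma_V$ be the image of $\Sigma_V$ modulo the span $\langle\tau_V\rangle$. We choose $\calF$ so fine that the subdivided graph and the cones $\tau_V$ are constant on each $\sigma^\circ$. The following lemma is a form of the results of \cite{NS06,Ran17}.

\begin{lemma}[Stable limits]\label{lem-limit}
The map from $\bM(\Sigma)$ to the coarse moduli space of stable maps to $Y$ extends to $\oM$. For $h\in\sigma^\circ$, the stable maps over $\bM_\sigma$ have the subdivided graph of $h$ as dual graph. The component of $V$ maps to $Y_V$, and is given by a monomial map $\bM_\sigma\to\bM(\bar\Sigma_V)$ whose tropicalization is $\pr_V$ modulo $\langle\tau_V\rangle$.
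\end{lemma}

\begin{proof}
Choose one marked point beyond each edge at $V$. Choose a coordinate $z$ with values $\infty,0,1$ at three of them, or just $\infty,0$ if $V$ is $2$-valent. A map of degree $\Sigma$ has the form
\[ f=c\cdot\prod_al_a(z)^{v_a},\qquad c\in T, \]
where $l_a=1-z/p_a$ if $p_a$ lies beyond the same edge as $\infty$, and $l_a=z-p_a$ otherwise. Replace each $p_a$ by the chosen point beyond the same edge, and project to the torus of $Y_V$. This defines a monomial map $\bM(\Sigma)\to\bM(\bar\Sigma_V)$. Near $h$ its tropicalization is $\pr_V$ modulo $\langle\tau_V\rangle$. As this vanishes on $\sigma$, the map extends over $\bM_\sigma$.

A $\CC((t))$-point of $\bM(\Sigma)$ that specializes to $\bM_\sigma$ has its tropicalization in $\sigma^\circ$. Its stable limit has one component for each vertex $V$. Reducing the formula for $f$ modulo $t$ shows that the map on this component is the value of the above extension. So the stable limit depends only on the limit in $\oM$. The closure of the graph thus maps bijectively to the normal variety $\oM$, and Zariski's main theorem applies.
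\end{proof}

When we need the universal family $(\pi,f)$, we replace $\oM$ by the normalized closure of the graph in its product with the stack of stable maps. This does not change the rational Chow groups.

\begin{construction}[The cocycles $\chi_\Sigma$]
Every $\xi\in C^*(\RR^r)$ is the Chern character of a class $Q\in K(Y)_\QQ$ for a suitable $Y$. Define cocycles on $\calM_0(\RR^r,\Sigma)$ by
\[ \chi_\Sigma(\xi)=\ch R\pi_*f^*Q,\qquad\chi^a_\Sigma(\xi)=\ch R\pi_*\big(f^*Q(-p_a)\big). \]
For $\Sigma=(0,0)$ put $\chi_\Sigma(\xi)=\xi$ and $\chi^a_\Sigma(\xi)=0$. The point $p_a$ maps to the orbit closure of the cone containing $v_a$, by a monomial map that tropicalizes to $\ev_a$. Hence
\begin{equation}\label{eq-root}
\chi_\Sigma(\xi)=\chi^a_\Sigma(\xi)+\ev_a^*\xi_{v_a},
\end{equation}
where the germ $\xi_{v_a}$ is viewed on $\RR^r/\RR v_a$. Composing with a toric morphism and stabilizing only contracts rational trees, which does not change $R\pi_*$ of a pulled back bundle. So these cocycles do not depend on $Y$ and $\calF$, and they commute with pull-back along quotient maps of $\RR^r$. In particular, $\chi^a_{(v,-v)}(\xi)=0$ if $\xi$ is pulled back from $\RR^r/\RR v$.
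\end{construction}

\begin{lemma}[Splitting]\label{lem-split}
For every $h\in\calM_0(\RR^r,\Sigma)$ we have
\[ \chi^a_\Sigma(\xi)_h=\sum_{V\in\Gamma}\pr_V^*\chi^a_{\Sigma_V}(\xi_{h(V)}). \]
On the right, the superscript refers to the edge at $V$ that points to the end $a$, and only finitely many terms are non-zero.
\end{lemma}

\begin{proof}
A point that is not a vertex of the subdivided graph contributes zero by the preceding remark. Let $h\in\sigma^\circ$. After refining the star of $\sigma$, the monomial maps of lemma \ref{lem-limit} extend to the compactifications. The stable maps over $\bM_\sigma$ are glued from the resulting maps to the $Y_V$. Since the space of stable maps is separated, the same holds over the compactification. If $p_V$ is the special point of the component $C_V$ that points to $p_a$, then $\mathcal O_C(-p_a)$ has a filtration with quotients $\mathcal O_{C_V}(-p_V)$. Finally, $\ch(Q|_{Y_V})$ pulls back to $\xi_{h(V)}$ on $\RR^r$.
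\end{proof}

\subsection{The cycle of a matroid}

We regard cocycles as Chern characters. So each has a rank and Chern classes $c_k$, and $\ctop$ denotes the Chern class in the degree equal to the rank.

\begin{construction}[The quotient class {\cite{BEST23}}]
Let $M$ be a matroid, possibly with loops. Fix an element in each connected component, and let $o(i)$ be the one in the component of $i$. For $x\in\RR_M$ let $B_x$ be a basis of maximal $x$-weight. Sorting the numbers $x_{o(i)}-x_i$ for $i\notin B_x$ within each component gives continuous functions $\phi_j$ that are linear on the cones of the braid fans of the components. We put
\[ \xi_M=\sum_j\exp\phi_j=\sum_{i\notin B_x}\exp(x_{o(i)}-x_i)\ \in C^*(\RR_M). \]
This does not depend on the elements $o(i)$, since linear functions vanish in $C^*(\RR_M)$. It has the following properties.
\begin{enumerate}
\item[(Q1)] The germ of $\xi_M$ at $x$ is the pull-back of $\xi_{M^x}$. This is immediate from the formula.
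\item[(Q2)] $\ctop(\xi_M)\cdot\RR_M=X_M$, by \cite[theorem C]{BEST23} or \cite[section 3]{FR13}.
\item[(Q3)] $c_1(\xi_M)\cdot X_M=K_{X_M}$. Indeed, $c_1(\xi_M)$ differs from $\max_B\sum_{i\in B}x_i$ by a linear function on $\RR^E$. By (Q1) it suffices to consider a matroid of rank $2$ with $q+1$ parallel classes, where this function gives the origin the weight $(q+1)-2$.
\end{enumerate}
\end{construction}

Although $\xi_M$ need not come from a globally generated bundle, the following lemma shows that it behaves like one.

\begin{lemma}[Vanishing]\label{lem-vanish}
The rank of $\chi^a_\Sigma(\xi_M)$ is $\sum_b\sum_j\phi_j(v_b)\ge0$, and its Chern classes vanish in all degrees above the rank.
\end{lemma}

\begin{proof}
Let $Y$ be the toric variety of the product of the braid fans, and let $Q$ be the sum of the equivariant line bundles given by the $\phi_j$. The formula for the rank is the Riemann--Roch theorem. It is non-negative because $\sum_j\phi_j$ is convex.

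Consider the invariant line of a wall $x_i=x_{i'}$. On crossing this wall, either $B_x$ does not change or $i$ and $i'$ are exchanged. In the second case, the only affected exponent is the convex function $x_{o(i)}-\min(x_i,x_{i'})$. An equivariant $K$-class on the line is determined by its restrictions to the two fixed points. So on every invariant line, $Q$ has the equivariant class of a sum of line bundles of degrees $0$ and $1$.

Choose a general one-parameter subgroup of $T$. A fixed stable map consists of contracted components and covers of invariant lines branched only over fixed points. Filter $\mathcal O_C(-p_a)$ as in lemma \ref{lem-split}. The contracted components contribute nothing to $R\pi_*(f^*Q(-p_a))$. Each cover contributes the cohomology of line bundles of degree at least $-1$, hence an actual representation. These covers do not vary along a component of the fixed locus. So, after passing to finite covers of this component and of the subgroup, our class is the class of a vector bundle. Its equivariant Chern class $c_k$ therefore vanishes on the fixed locus if $k$ exceeds the rank.

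By the localization theorem \cite[theorem 5.3.5]{Kre99}, every equivariant cycle class on the stack of stable maps is pushed forward from the fixed locus once the equivariant parameter is inverted. Hence $c_k$ has degree zero on every invariant $k$-dimensional cycle. This applies to the images of the closed strata of $\oM$, so $c_k=0$ by (T1).
\end{proof}

\begin{construction}[The cycle $Z_M$]\label{con-ZM}
Let $h\in\calM'_0(\RR_M,\Sigma)$, not necessarily with image in $X_M$. Call a leaf or $2$-valent point $y$ regular if its direction maps to zero in $\RR_{M^{h(y)}}$. This agrees with the earlier notion when $h(y)\in X_M$. Assume that all leaves are regular, and choose a regular point $y$ as a root. Evaluation at $y$ is well defined in $\RR_{M^{h(y)}}$ for deformations of $h$. Let $\theta_y$ be the pull-back of $\ctop(\xi_{M^{h(y)}})$ along this map. We define a cocycle on the star at $h$ by
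\begin{equation}\label{eq-Pi}
\Pi_h=\theta_y\cdot\prod_V\epsilon_V^y,\qquad\epsilon_V^y=\pr_V^*\,\ctop\Big(\chi^y_{\Sigma_V}\big((\xi_M)_{h(V)}\big)\Big).
\end{equation}
The product runs over the vertices of valence at least $3$ and the irregular $2$-valent points; regular points would contribute the factor $1$. The superscript refers to the edge at $V$ that points to $y$. Finally, put
\[ (Z_M)_h=\Pi_h\cdot\calM'_0(\RR_M,\Sigma)_h. \]
\end{construction}

\begin{proposition}\label{prop-ZM}
These germs are independent of the root and form a cycle $Z_M$ on $\calP_0(X_M)$. It satisfies (M1) and (M4), and it is invariant under relabeling, changing the lengths of the ends, and scaling. On curves in a small neighborhood of $x\in X_M$ it is the preimage of $Z_{M^x}$. If $X_M$ is a point, it consists of the spaces $\calM'_{0,N}$ with weight $1$.
\end{proposition}

\begin{proof}
By lemma \ref{lem-vanish} and (Q1), top Chern classes are multiplicative for all sums that occur below. Moving the root through regular points changes nothing. If it moves across $V$ from $y_1$ to $y_2$, only $\theta_y$ and $\epsilon^y_V$ change. By \eqref{eq-root},
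\[ \theta_{y_1}\epsilon_V^{y_1}=\pr_V^*\,\ctop\big(\chi_{\Sigma_V}((\xi_M)_{h(V)})\big)=\theta_{y_2}\epsilon_V^{y_2}. \]
So $\Pi_h$ is independent of the root. If $h$ does not map to $X_M$, we can choose $y$ with $h(y)\notin X_M$. Then $\theta_y=0$ by (Q2) and (T1), so $\Pi_h=0$.

Let $h'$ be close to $h$. All vertices and irregular points of $h'$ lie close to the points $V$ in \eqref{eq-Pi}, and they correspond to those of the curves $\pr_V(h')$. Lemma \ref{lem-split} for these curves shows that the germ of $\Pi_h$ at $h'$ is $\Pi_{h'}$. Thus the germs form a cycle, and it is supported on maps to $X_M$.

Taking a leaf $a$ as the root and using (Q2), we get
\begin{equation}\label{eq-leaf}
(Z_M)_h=\prod_V\epsilon^a_V\cdot\big(\calM'_{0,N}\times X_M\big)_h,
\end{equation}
where the second factor records $\ev_a$. By (Q3) and lemma \ref{lem-vanish}, the product of the $\epsilon_V^a$ has degree $K_{X_M}\cdot h$. This gives (M1).

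It suffices to check (M4) for one cut point $y$. Apply \eqref{eq-leaf} to both pieces, with the new leaves as roots. By lemma \ref{lem-fiber}(a), their fiber product is
\[ \prod_V\epsilon_V^y\cdot\big(\calM'_{0,N_1}\times\calM'_{0,N_2}\times X_M\big). \]
This is $\gl^*(Z_M)_h$, computed with the root $y$.

The statement about curves near $x$ follows from (Q1), because $\chi_\Sigma$ commutes with pull-backs. The remaining claims are clear from \eqref{eq-Pi} and \eqref{eq-leaf}.
\end{proof}

\begin{lemma}[Hurwitz numbers]\label{lem-hurwitz}
Let $X_M\cong L^q_1$. Let $h$ be a star of degree $\Sigma$ over the origin, with covering degree $d\ge1$ and $n$ contracted ends, and put
\[ \mathrm{RH}=N-n-d(q-1)-2. \]
If $\mathrm{RH}<0$, then $(Z_M)_h=0$. If $\mathrm{RH}=n=0$, the weight of $h$ is the Hurwitz number $H(\Sigma)$, i.e.\ the number of marked rational covers of $\PP^1$ with the ramification profiles given by $\Sigma$ over $q+1$ fixed points. In particular, the inclusion in (M5) has weight $1$.
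\end{lemma}

\begin{proof}
The components of $M$ have rank at most $2$, so $M$ is realizable over $\CC$. By \cite[section 7]{BEST23}, a realization gives a globally generated bundle $Q$ on $Y$ with $\ch Q=\xi_M$, and a section whose zero scheme is the closure of the corresponding linear space. Here this closure is a $\PP^1$. It meets the toric divisors $D_0,\dots,D_q$ of the rays of $X_M$ transversally in points $P_0,\dots,P_q$. The germ $(Z_M)_h$ is given by the top Chern class of the vector bundle $\pi_*f^*Q$ on $\oM$. The induced section of this bundle vanishes exactly on the maps to $\PP^1$.

Let $f:C\to\PP^1$ be such a map. We claim that every connected component of $f^{-1}(P_i)$ contains the marked point of a non-contracted end. To see this, smooth $f$ in a one-parameter family in $\oM$. The pull-back of $D_i$ is the sum of a vertical divisor and of marked sections. A connected component without such a section would therefore support a non-zero effective vertical divisor that has degree zero on each of its components. As its support is not all of $C$, this contradicts the negative definiteness of the intersection form.

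Let $C_1,\dots,C_s$ be the non-contracted components, of degrees $d_j$. By the Riemann--Hurwitz formula, $C_j$ has at least $d_j(q-1)+2$ points over $P_0,\dots,P_q$. As $C$ is a tree, the number of connected components of the preimage of these points is smaller than the total by at most $s-1$. Hence
\[ N-n\ge d(q-1)+s+1. \]
So the section has no zeros if $\mathrm{RH}<0$. If $\mathrm{RH}=n=0$, then $s=1$ and each of the connected components contains exactly one marked point. By stability $C$ is irreducible, and by lemma \ref{lem-limit} the map lies in $\bM(\Sigma)$. The zero scheme is then the scheme of covers counted by $H(\Sigma)$. It is reduced, since these covers are \'etale away from the fixed points $P_i$ and thus have no infinitesimal deformations.
\end{proof}

\begin{example}\label{ex-half}
Let $M$ be the uniform matroid of rank $4$ on $\{0,\dots,4\}$, let $v=e_3+e_4$, and let $\Sigma=(2v,-2v)$. We can take $Q=\mathcal O(1)$ on $\PP^4$. The algebraic curves are double covers of the lines that join two complementary coordinate subspaces. They are parametrized by $\PP^2\times\PP^1$, with hyperplane classes $\alpha$ and $\beta$. The Chern roots of $\pi_*f^*Q$ are $\alpha$, $\frac12(\alpha+\beta)$ and $\beta$, and their product has degree $\frac12$. Gluing in a contracted end gives the weight stated in the introduction.
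\end{example}

\section{The weights at the origin of a Bergman fan}\label{sec-rigid}

Throughout this section, $M$ is a simple connected matroid of rank $m+1\ge2$ on $E$, and we write $X=X_M$ and $Z=Z_M$. Our aim is the following statement.

\begin{proposition}[Rigidity]\label{prop-rigid}
Let $Z'$ be a cycle on $\calP_0(X)$ that satisfies (M1) and (M4) and is invariant under relabeling and changing the lengths of the ends. Assume that $Z'=Z$ at all curves that avoid the origin. If $m=1$, assume also that the inclusion in (M5) has weight $1$ in $Z'$. Then $Z'=Z$.
\end{proposition}

We represent each point of $\RR_M=\RR^E/\RR e_E$ by the vector $x$ with $\min_ix_i=0$. For this vector we put
\[ |x|=\sum_ix_i,\qquad\rho(x)=\max_{B\text{ basis}}\ \sum_{i\in B}x_i. \]
For a degree $\Sigma$ with entries in $X$, define $d(\Sigma)$ by $\sum_av_a=d(\Sigma)\,e_E$. We call an end, or its direction, \emph{special} if the direction is neither $0$ nor one of the $e_i$.

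A scaled star with its central point over the origin differs from the original only in the lengths of the ends. Cutting curves into small stars therefore shows that $Z'$, like $Z$, is invariant under scaling. So construction \ref{con-unbounded} turns $Z'-Z$ into fan cycles $\delta_\Sigma$ in $\calM_0(\RR_M,\Sigma)$. The cycle $\delta_\Sigma$ is the germ of $Z'-Z$ at the star of degree $\Sigma$ over the origin, modulo $U$. By (M4) it suffices to prove that all $\delta_\Sigma$ vanish.

We argue by induction on $d=d(\Sigma)$. For $d=0$ the curves are constant. Then $Z'-Z$ is a top-dimensional cycle on $X\times\calM'_{0,N}$ that is supported over the origin, so it is zero. \emph{From now on we fix $d\ge1$, assume that $\delta_\Sigma=0$ whenever $d(\Sigma)<d$, and consider degrees with $d(\Sigma)=d$.} By (M1) and (Q3), the dimension of $\delta_\Sigma$ is
\begin{equation}\label{eq-dim}
D(\Sigma)=m-3+(m+1)d-\sum_a\big(\rho(v_a)-1\big).
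\end{equation}

\subsection{Curves with a center}

Let $h$ be a curve of degree $\Sigma$ in $X$, and let $V$ be a point with $h(V)=0$. The connected components of $\Gamma\setminus V$ are called \emph{branches}. We label each by its set $S$ of ends and call it \emph{trivial} if $|S|=1$. Its direction at $V$ is the class of $v_S=\sum_{a\in S}v_a$. Hence
\[ d(\Sigma_V)=d-\sum_S\min_i(v_S)_i. \]
We call $V$ a \emph{center} if $d(\Sigma_V)=d$, i.e.\ if each $v_S$ has minimum $0$. In this case
\begin{equation}\label{eq-position}
h(y)=\sum_bt_b(y)\,v_b,
\end{equation}
where $t_b(y)$ is the length of the common part of the paths from $V$ to $y$ and to the end $b$. The vector \eqref{eq-position} has minimum $0$. So each branch either is constant or avoids the origin, and the center is unique. Moreover, $|h|$ grows with slope at least $1$ along the path from $V$ to a non-contracted end.

The curves in $X$ with a center form a closed fan $\calC_\Sigma$. By (M4) and the induction hypothesis, it contains the support of $\delta_\Sigma$. A curve in $\calC_\Sigma$ is determined by its metric tree, rooted at the center. We use the following piecewise linear functions on $\calC_\Sigma$:
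\begin{itemize}
\item the length $\ell_S$ of the edge of this rooted tree that has exactly the ends $S$ beyond it, or $0$ if there is no such edge, for $2\le|S|<N$;
\item the length $t_{ab}=\sum_{S\ni a,b}\ell_S$ of the common part of the paths to two ends $a\ne b$.
\end{itemize}

\begin{lemma}[Degrees without special ends]\label{lem-taut}
Assume that $\Sigma$ has no special ends and that $(m,d)\ne(1,1)$. Then every monomial of degree $D(\Sigma)$ in the functions $t_{ab}$ has degree zero on $\delta_\Sigma$.
\end{lemma}

\begin{proof}
There are $d$ ends of each direction $e_i$, and some number $n$ of contracted ends. We pull everything back to the fan in which the ends have arbitrary real lengths; this only adds the lineality space $U$. Let $t_{aa}$ be the distance from the center to the leaf $a$, and let $z_a$ be the cocycle of $\frac12t_{aa}$. The distance $t_{aa}+t_{bb}-2t_{ab}$ between two leaves is linear, so $t_{ab}=z_a+z_b$ as cocycles. We derive three more relations.

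First, $\ev_a=\sum_bt_{ab}v_b$ is linear modulo $e_E$. Therefore the cocycle
\[ c=\sum_{b:\,v_b=e_i}z_b \]
does not depend on $i$.

Second, let $a,b\in S$, and choose an end $b'\notin S$. Wherever $\ell_S>0$, the function $t_{aa}-t_{bb}$ equals the linear function $\mathrm{dist}(a,b')-\mathrm{dist}(b,b')$. So $\ell_S(z_a-z_b)=0$. Summing over $S$ gives $z_a^2=z_b^2$, and we call this cocycle $s$.

Third, let $a$ have direction $e_i$, and choose a basis $\{i,i_1,\dots,i_m\}$ and ends $b_j$ of directions $e_{i_j}$. The support of $v_S$ is a proper flat for each branch $S$, so no branch contains all of $a,b_1,\dots,b_m$. Thus $t_{ab_1}\cdots t_{ab_m}=0$. Summing over all choices of the $b_j$ gives
\[ (c+dz_a)^m=0. \]

The cycle $\delta_\Sigma$ is invariant under permutations of the ends of each direction $e_i$, so we may replace the given monomial by its average. The power sums of the $z_a$ over these ends are polynomials in $c$ and $s$. Hence the average is a polynomial in $c$, $s$ and the $n$ classes $z_a$ of the contracted ends, and it can be taken squarefree in the latter. By \eqref{eq-dim} it now suffices to show that all polynomials in $c$ and $s$ of degree $m-3+(m+1)d$ vanish, where $s$ has degree $2$.

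If $d=1$, then $s=c^2$ and $c^m=0$. The claim follows since $2m-2\ge m$.

If $d\ge2$, introduce formal variables $u,w$ with $u+w=2c$ and $uw=c^2-d^2s$. Let $H_k$ be the complete symmetric polynomial of degree $k$ in $u$ and $w$. Then
\[ \sum_{a:\,v_a=e_i}(c+dz_a)^k=d\,H_k. \]
Indeed, this holds for $k=0,1$, and both sides satisfy the same linear recursion because each $c+dz_a$ is a root of $(y-u)(y-w)$. So $H_m=H_{m+1}=0$. The ring $\QQ[c,s]/(H_m,H_{m+1})$ is the Chow ring of the Grassmannian of lines in $\PP^m$, which vanishes above degree $2m-2$. As $m-3+(m+1)d\ge3m-1$, the claim follows.
\end{proof}

Next we compute intersection products on $\delta_\Sigma$ locally. Let $h\in\calC_\Sigma$ have center $V$, and cut all edges at $V$ close to $V$. Let $Z_S$ be the germ of $Z$ at the outer piece of the branch $S$, where the cut end is bounded and the ends in $S$ are unbounded. Evaluation at the cut point is a map $\ev:Z_S\to X_{v_S}$. We say that a rational function \emph{belongs to $S$} if, near $h$, it is a function of this outer piece that does not depend on the length of the cut end.

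\begin{lemma}[Splitting at the center]\label{lem-center}
Let $\varphi=\prod_S\varphi_S$ be a product of $D(\Sigma)$ rational functions on $\calC_\Sigma$ such that the factors of $\varphi_S$ belong to the branch $S$ of $h$. Put
\[ \gamma_S=\ev_*(\varphi_S\cdot Z_S)/\RR v_S. \]
Then, up to a positive factor, the weight of $h$ in $\varphi\cdot\delta_\Sigma$ is
\[ \deg\Big(\prod_S\ev_S^*\gamma_S\cdot\delta_{\Sigma_V}\Big). \]
If $\varphi_S$ is an empty product, then $\gamma_S=X_{v_S}/\RR v_S$ if $S$ is trivial, and $\gamma_S=0$ otherwise.
\end{lemma}

\begin{proof}
The cycles $Z$ and $Z'$ agree at the outer pieces. So by (M4), $\gl^*(\delta_\Sigma)_h$ is the fiber product of $\delta_{\Sigma_V}$, taken with bounded ends, and $\prod_SZ_S$ over $\prod_SX_{v_S}$. Intersecting with $\varphi$ leaves the vector space of slides of the cut points, with the weight that we want to compute. The projection to the first factor maps this space bijectively to $U$. The formula now follows from lemma \ref{lem-fiber}(b).

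If $S$ is trivial, then $Z_S=X_{v_S}$. Otherwise, scale the outer piece and move its cut point back to the old position. This changes the length of the cut end, and so defines a non-zero vector in the lineality space of $Z_S$ that is killed by $\ev$. Hence $\ev_*Z_S=0$.
\end{proof}

\subsection{Splitting a special end}

\begin{construction}[Conditions that force a direction]\label{con-force}
Let $v\in X$ be special. Choose a basis $B=\{i_0,\dots,i_m\}$ of maximal $v$-weight, ordered such that the numbers $n_j=v_{i_j}$ satisfy $n_0\ge\dots\ge n_m=0$. Let $F_j$ be the flat spanned by $i_0,\dots,i_j$, and let $F_{-1}=\emptyset$. Each flat $\{i:v_i\ge t\}$ is spanned by its intersection with $B$. Therefore $v=\sum_jn_je_{F_j\setminus F_{j-1}}$, and for every $v'\in X$,
\begin{equation}\label{eq-dominate}
v'_i\ge v_i\text{ for all }i\in B\quad\Longrightarrow\quad v'_i\ge v_i\text{ for all }i\in E.
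\end{equation}

Let $I$ be a set consisting of $n_j$ ends of direction $e_{i_j}$ for each $j$, so that $|I|=\rho(v)$. Fix $b_0\in I$ of direction $e_{i_0}$. For $b\in I\setminus b_0$ choose distinct numbers $\lambda_b>0$ such that ends with larger index $j$ get smaller numbers. Let $\tilde t_b$ be the length of the part of the common path to $b_0$ and $b$ on which $|h|\ge1$. We put
\[ \varphi_b=\max(\tilde t_b-\lambda_b,0),\qquad\varphi_I=\prod_{b\in I\setminus b_0}\varphi_b. \]
The function $\varphi_b$ differs from $t_{b_0b}$ by a bounded function. At every curve it belongs to the branch containing $b_0$, provided that we cut at points with $|h|<1$. If $b$ is not in this branch, it vanishes near the curve.
\end{construction}

\begin{lemma}[Positivity]\label{lem-positive}
Let $S\supset I$ consist of $v_i$ ends of direction $e_i$ for each $i\in E$. For every branch with ends $S$, the cycle $\ev_*(\varphi_I\cdot Z_S)$ is a non-negative multiple of $X_v$. For at least one such branch the multiple is positive.
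\end{lemma}

\begin{proof}
By (Q3) the outer piece has canonical degree $|v|-\rho(v)$. So (M1) gives $\dim Z_S=m+\rho(v)-1$, and our cycle has dimension $m$. By (T1) it is a multiple of $X_v$. Let the cut point map to $\varepsilon v$. We compute the multiple by counting the curves in $\varphi_I\cdot Z$ whose cut point maps to a general point $x$ near $\varepsilon v$ in the open cone $\sigma$ of the flag $F_0\subset\dots\subset F_m$. Note that a point $x'\in X$ with $x'_{i_0}>\dots>x'_{i_m}$ lies in $\sigma$, since the minimum of $x'$ on each fundamental circuit of $B$ is attained at least twice.

Call the path from the cut point to the end $b_0$ the \emph{spine}. On the support of $\varphi_I\cdot Z$ we have $\tilde t_b\ge\lambda_b>0$. So all ends in $I$ follow the spine beyond the point where $|h|=1$. Up to this point the $B$-coordinates of the spine are those of $x+tv$. Hence the spine stays in $\sigma$ and equals $x+tv$. The same holds for nearby curves, so $\tilde t_b$ is affine there: it is the distance from the cut point to the point where $b$ leaves the spine, minus $(1-|x|)/|v|$. On the support we therefore have $\tilde t_b=\lambda_b$ for all $b$.

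These equations determine the $B$-coordinates along the whole spine. By the order of the $\lambda_b$, their slopes decrease weakly with $j$ at all times. So the spine stays in $\sigma$ and is determined. At the point where an end of $I$ of direction $e_{i_j}$ leaves, the direction of the spine drops by $e_{F_j\setminus F_{j-1}}$. All directions inside $\sigma$ are constant on the sets $F_k\setminus F_{k-1}$. So this point is a $3$-valent vertex with a side edge of direction $e_{F_j\setminus F_{j-1}}$.

We claim that the curve beyond such a side edge is determined as well, up to labeling. If $j=0$, the edge is an end because $M$ is simple. If $j>0$, it cannot branch in the open cone, and so it reaches the relative interior of the wall whose flag omits $F_{j-1}$. The outgoing directions there are vectors $e_G$ for the sets $G$ of a partition of $F_j\setminus F_{j-1}$, and each $F_{j-2}\cup G$ must be a flat. So these flats are exactly the flats strictly between $F_{j-2}$ and $F_j$ other than $F_{j-1}$. Near the wall we have $X\cong L^q_1\times\RR^{m-1}$, and the curve projects to the inclusion in (M5); if there is only one such flat, then $X\cong\RR^m$ and the curve is straight. Each outgoing edge is in the same situation as before, for a new flag and with $j-1$ in place of $j$. The claim follows by induction.

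Conversely, this description defines a curve in $X$ with ends $S$, and it continues to do so if $x$ and the values $\tilde t_b$ are varied slightly. So near this curve, the set of all curves in $X$ is an affine space with coordinates $x$ and $\tilde t_b$. It has the expected dimension $m+\rho(v)-1$. Cut the curve into stars at points in open maximal cones. By proposition \ref{prop-ZM} and lemma \ref{lem-hurwitz}, the germs of $Z$ at these stars are vector spaces of weight $1$. The intersection in (M4) is thus a transverse intersection of vector spaces, and has positive weight. Cutting with the $\varphi_b$ and pushing forward preserves positivity.

So all curves over $x$ count positively. Their edge lengths are affine functions of $x$, and the length of the cut end stays bounded away from zero. Hence each of them converges to the outer piece of a branch as $x\to\varepsilon v$. For this branch the multiple is positive.
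\end{proof}

\begin{proof}[Proof of proposition \ref{prop-rigid}]
Let $\Sigma$ be a degree with $d(\Sigma)=d$, and let $J$ be a set of ends that contains all special ones. We claim that
\begin{equation}\label{eq-claim}
\deg\Big(\prod_{a\in J}\ev_a^*\gamma_a\cdot\delta_\Sigma\Big)=0
\end{equation}
for all fan cycles $\gamma_a$ in $X_{v_a}/\RR v_a$ whose codimensions add up to $D(\Sigma)$. We use induction on the pair $(|J|,N)$ in lexicographic order.

\textbf{Case (a):} Some $\gamma_a$ has positive codimension. By (T1) and linearity we may assume that every $\gamma_a$ is a product of piecewise linear functions. By (T2) we may replace each such function $\psi$ by
\[ \max(\psi-1,0)+\min(\psi+1,0), \]
which vanishes near the origin. Its pull-back by $\ev_a$ belongs to the branch containing $a$. Let $h$ be a point of the resulting $0$-cycle, with center $V$. Then $\ev_a(h)\ne0$ for some $a$, so $h$ has a non-trivial branch and $\Sigma_V$ has fewer than $N$ ends. By lemma \ref{lem-center}, all branches that do not meet $J$ are trivial, so their directions are not special. The weight of $h$ is therefore a multiple of a number \eqref{eq-claim} for $\Sigma_V$ and a set of at most $|J|$ ends. It vanishes by induction.

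\textbf{Case (b):} $D(\Sigma)=0$. We have to show that $\deg\delta_\Sigma=0$, and we may assume that $J$ is the set of special ends. If $(m,d)=(1,1)$, there are no special ends, and by \eqref{eq-dim} no contracted ones. Then $\Sigma$ is the degree of the inclusion in (M5), and the claim holds by assumption.

Otherwise, let $\Sigma'$ be obtained from $\Sigma$ by replacing each special end $a$ by $(v_a)_i$ ends of direction $e_i$, for all $i$. Among these new ends choose a set $I_a$ as in construction \ref{con-force}. By \eqref{eq-dim} we have $D(\Sigma')=\sum_{a\in J}(|I_a|-1)$. Lemma \ref{lem-taut} and (T2) give
\begin{equation}\label{eq-relation}
\deg\Big(\prod_{a\in J}\varphi_{I_a}\cdot\delta_{\Sigma'}\Big)=0.
\end{equation}

Let $h$ be a point of non-zero weight in this $0$-cycle, with center $V$. Each $I_a$ lies in a single branch $S_a$, and by lemma \ref{lem-center} all other branches are trivial. The weight is thus a multiple of a number \eqref{eq-claim} for $\Sigma_V$ and the set of the branches $S_a$. By induction, these branches are distinct and $\Sigma_V$ has at least $N$ ends. On the other hand, \eqref{eq-dominate} gives $v_{S_a}\ge v_a$ in every coordinate, so $|S_a|\ge|v_{S_a}|\ge|v_a|$. The number of ends of $\Sigma_V$ is
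\[ N-\sum_{a\in J}\big(|S_a|-|v_a|\big). \]
Hence equality holds throughout. This means that $v_{S_a}=v_a$, that $S_a$ contains no contracted end, and that $\Sigma_V=\Sigma$ up to relabeling.

By lemmas \ref{lem-center} and \ref{lem-positive}, the weight of every curve of this form is a non-negative multiple of $\deg\delta_\Sigma$. As the branches can be chosen independently, at least one of these multiples is positive. So \eqref{eq-relation} implies $\deg\delta_\Sigma=0$. This proves \eqref{eq-claim}.

Finally, suppose that some $\delta_\Sigma$ with $d(\Sigma)=d$ is non-zero, and choose it with $N$ minimal. Every $h\ne0$ in $\calC_\Sigma$ has a non-trivial branch, so $\delta_{\Sigma_V}=0$ at its center. By (M4) we get $(\delta_\Sigma)_h=0$. Thus $\delta_\Sigma$ is a non-zero multiple of the origin, which contradicts \eqref{eq-claim}. This completes the induction on $d$.
\end{proof}

\section{Arbitrary smooth targets}\label{sec-global}

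\subsection{Existence and uniqueness}

\begin{proof}[Proof of theorem \ref{thm2}]
We first show by induction on the dimension that every isomorphism $X_{M'}\to X_M$ takes $Z_{M'}$ to $Z_M$. In dimension $0$ this is part of proposition \ref{prop-ZM}. In positive dimension we may assume that $M$ is simple and connected. If $x'\ne0$ maps to $x$, dividing the stars by their lineality spaces gives an isomorphism $X_{(M')^{x'}}\to X_{M^x}$ in smaller dimension. By induction and proposition \ref{prop-ZM}, the two cycles agree at small stars away from the origin. By (M4) they agree at all curves that avoid the origin. Lemma \ref{lem-hurwitz} and proposition \ref{prop-rigid} now show that they are equal.

Let $X$ be smooth. For a tree that maps to a chart in $X_M\times\RR^l$, let $Z(X)$ be the preimage of $Z_M$. These germs satisfy (M4) inside the chart. By the first step they do not depend on the chart for small stars, and hence not for any tree.

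For an arbitrary bounded curve, cut it into trees that map to charts, and define $Z(X)_h$ by the formula in (M4). The right side is invariant under sliding the cut points. Indeed, the factors are invariant under changing the lengths of the ends, and near a regular point with direction $v$ the cycle $\Delta_X$ is invariant under translation by $(v,v)$. So the formula does define a germ. An additional cut does not change it, because (M4) holds in charts and cocycles commute. Any two sets of cut points have a common refinement, so the germ is independent of all choices. Since nearby curves can be cut at nearby points, the germs form a cycle.

Axioms (M2) and (M4) hold by construction. Axiom (M1) follows because each cut point imposes $m$ conditions and has one sliding parameter. Axiom (M3) holds in charts. It is preserved under gluing trees, since the extra condition at a cut point just fixes the $\RR$-translation of one piece relative to the other. Axiom (M5) holds by proposition \ref{prop-ZM} and lemma \ref{lem-hurwitz}.

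For uniqueness, let $Z'$ be any moduli system. We show $Z'(X_M)=Z_M$ by induction on the dimension, starting with (M5). By (M2) we may assume that $M$ is simple and connected. By (M2), (M3), (M4) and induction, the two cycles agree at all curves that avoid the origin. By lemma \ref{lem-ends} and (M5), proposition \ref{prop-rigid} applies and shows that they are equal. For general $X$, axioms (M2) and (M3) now determine $Z'(X)$ at small stars, and (M4) determines it everywhere.
\end{proof}

\subsection{Comparison with algebraic moduli spaces}

\begin{construction}[Tropicalization of the virtual class]\label{con-vir}
Let $K=\CC((t))$ with valuation ring $R$; we pass to finite extensions when necessary. Let $W\subset T_K$ be a subvariety whose tropicalization $X\subset\RR^r$ is smooth, and let $N\ge3$. For $x\in X$ we can identify $\RR^r/\Lin X_x$ with some $\RR_M$ such that $X_x$ is the preimage of $X_M$. (A direct summand of rank $1$ accounts for a complement of the span of $X_x$.) In these coordinates the initial degeneration of $W$ at $x$ is the preimage of a linear space with matroid $M$, and $W$ is sch\"on; see \cite[section 4]{KP11} and \cite[proposition 7.10]{KS12}.

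Choose a projective unimodular subdivision $\calD$ of $\RR^r$ with integral vertices \cite{KKMS73} that contains $X$ as a subcomplex and, at each $x\in X$, refines the braid fans of such coordinates. It defines a toric scheme $Y$ over $R$. Since $W$ is sch\"on, the multiplication map $T\times\overline W\to Y$ of its closure is smooth \cite{LQ11,KS12}. So $\overline W$ is regularly embedded and transverse to all orbits, and its normal bundle $\mathcal N$ is generated by the Lie algebra of $T$.

In the same way, a sufficiently fine unimodular subdivision $\calF$ of $\calM_0(\RR^r,\Sigma)$ gives a semistable model $\oM$ of $\bM(\Sigma)_K$. The strata $\bM_\sigma$ of its special fiber correspond to the cells of $\calF$. Lemma \ref{lem-limit} holds for this model with the same proof, where $c$ is replaced by $t^{-h(V)}c$ and $\langle\tau_V\rangle$ is the linear space parallel to the cell $\tau_V$.

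Let $\iota:\oM(W)\to\oM$ be the inclusion of the closed locus of maps to $\overline W$. It has a perfect obstruction theory with obstruction bundle $\pi_*f^*\mathcal N$, and hence a virtual pull-back $\iota^!$. Virtual pull-backs commute with proper push-forwards and Gysin maps, and are functorial for compatible triples of obstruction theories \cite[section 4]{Man12}. The \emph{virtual class} is $\iota^![\oM]$. Its \emph{tropicalization} is the weighted complex in which $\sigma$ has weight
\[ \deg\big(\oM_\sigma\cdot\iota_*\iota^![\oM]\big)=\deg\iota^![\oM_\sigma]. \]

On the generic fiber this is the class used in logarithmic Gromov--Witten theory. Indeed, the space of rational logarithmic stable maps to $Y_K$ is a logarithmically smooth compactification of $\bM(\Sigma)_K$ \cite{Ran17}, and by functoriality the virtual class for $\overline W_K$ is its virtual pull-back. So both classes have the same image in the space of stable maps.
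\end{construction}

\begin{proposition}\label{prop-trop}
The tropicalization of the virtual class is $\calM_0(X,\Sigma)$. If $W$ is a curve, it is also the tropicalization of the scheme $\bM(W)\subset\bM(\Sigma)_K$ of maps to $W$.
\end{proposition}

\begin{proof}
Let $h\in\sigma^\circ$. If $h$ does not map to $X$, then some component, node or marked point of each stable map over $\oM_\sigma$ lies in an orbit closure disjoint from $\overline W$. In this case both weights vanish. So assume that $h$ maps to $X$, and root it at the first end. Use the chosen matroid coordinates at each vertex $V$ to define $\epsilon_V$ as in \eqref{eq-Pi}, and those at the first vertex to define $\theta$. Attaching one star after another by (M4), \eqref{eq-leaf} and lemma \ref{lem-fiber}(a), we obtain
\[ \calM_0(X,\Sigma)_h=\theta\cdot\prod_V\epsilon_V\cdot\calM_0(\RR^r,\Sigma)_h. \]

The intersection $\overline W\cap Y_V$ is the closure of a linear space in these coordinates. By \cite[section 7]{BEST23}, it is the zero scheme of a regular section of a globally generated bundle $Q_V$ whose Chern character is the quotient class. Over $\oM_\sigma$, we can therefore cut out the maps to $\overline W$ in steps. First we require that $p_1$ maps to $\overline W$. This is the vanishing of a section of a bundle with top Chern class $\theta$. Then we add the subcurves $C_V$ in the order of their distance from the root. As $p_V$ already maps to $\overline W$, each step is the vanishing of a section of
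\[ \mathcal E_V=\pi_*\big(f^*Q_V|_{C_V}(-p_V)\big), \]
which has top Chern class $\epsilon_V$. On the zero scheme these bundles are the graded pieces of $\pi_*f^*\mathcal N$ for the filtration of $\mathcal O_C$ by the ideals of $p_1$ and of the successive subcurves. The exact sequences of this filtration make the obstruction theories compatible. By functoriality,
\[ \iota_*\iota^![\oM_\sigma]=\theta\cdot\prod_V\epsilon_V\cap[\oM_\sigma]. \]
Taking degrees proves the first statement.

Now let $W$ be a curve. We claim that $\oM(W)\cap\bM_\sigma$ is empty or has codimension $\operatorname{rk}\pi_*f^*\mathcal N$ in $\bM_\sigma$. Consider the map from $\bM_\sigma$ to the space of tuples $(f_V)\in\prod_V\bM(\bar\Sigma_V)$ that agree at the nodes. Both spaces are torsors under diagonalizable groups over the space of marked source curves. As $X$ is a curve, an edge of direction $v$ at $V$ that maps to the open cell $\tau$ satisfies $\langle\tau\rangle=\langle\tau_V\rangle+\RR v$. So infinitesimal translations of the $f_V$ that agree at the nodes can be lifted one vertex after another, and the map is smooth.

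It thus suffices to show that each of the above steps has the expected codimension in the space of tuples. This is clear for the first step, and for a vertex over an edge of $\calD$, where $\mathcal E_V=0$. Otherwise $f_V$ has to map to a line with $q+1\ge2$ boundary points, with prescribed ramification over them. If $V$ has valence $N_V$ and covering degree $d_V$, such maps form an empty family or one of dimension $N_V-2-d_V(q-1)$, since a cover is determined up to finitely many choices by its branch divisor. This is the expected dimension, also for $d_V=0$. If the edge at $p_V$ is not contracted, the value at $p_V$ is a fixed boundary point. If it is contracted, prescribing this value lowers the dimension by exactly one, since we can move $p_V$ or, for $d_V=0$, the constant map. In both cases the codimension is $\operatorname{rk}\mathcal E_V$, which proves the claim.

Locally $\oM(W)$ is cut out by $\operatorname{rk}\pi_*f^*\mathcal N$ equations, and each of its components meets the special fiber. The claim implies that every component has exactly this codimension, and lies neither in the special fiber nor in another boundary divisor. So the virtual class is the fundamental cycle of the closure of $\bM(W)$. We may assume that the tropicalization of $\bM(W)$ is a subcomplex of $\calF$. Its weights are then the intersection numbers of this closure with the strata.
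\end{proof}

\begin{proof}[Proof of theorem \ref{thm1}]
Apply construction \ref{con-unbounded} to the moduli system of theorem \ref{thm2}. By (M2), (M4) and lemma \ref{lem-ends}, the germ of $\calM_0(X,\Sigma)$ at $h$ depends only on the combinatorial type of $h$ relative to the cells of $X$. There are finitely many such types, so we obtain a finite polyhedral complex. It is balanced because it is a cycle, and its dimension is given by (M1). Part (b) is proposition \ref{prop-trop}.

For (a), recall that the complex of \cite[section 3]{GMO17} consists of the maps with $\mathrm{RH}\ge0$ at all vertices. (We read this as a condition on the vertices at which the map is not locally constant.) The condition is automatic over the edges of $X$. So by lemma \ref{lem-hurwitz} and (M4), this complex contains the support of our cycle, and both have the same pure dimension. In its maximal cells, each vertex over an edge of $X$ is $3$-valent, and each vertex over a vertex of $X$ has $\mathrm{RH}=0$ and no contracted edges. The weight of such a cell is defined in \cite{GMO17} by the formula (M4), with local weight $1$ in the first case and $H(\Sigma_V)$ in the second. By proposition \ref{prop-ZM} and lemma \ref{lem-hurwitz}, these are also our local weights.
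\end{proof}

\end{document}
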